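\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Exact uniform reduction of differential equations having smooth coefficients, poles, and any number of coalescing turning points, with an application to eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $d^2w/dx^2=u^2Qw$ is studied on a compact real interval for large $u$. The coefficient $Q$ is real, depends on parameters, and is smooth apart from finitely many poles of arbitrary order. It may have any number of turning points, which can coalesce with one another and with the poles. Provided $Q$ is positive somewhere between each pair of consecutive poles, a single Liouville transformation is shown to carry the equation exactly, on the whole interval, into one with a rational coefficient of bounded degree. The transformation and the new coefficient have uniform asymptotic expansions in powers of $u^{-2}$. Analyticity is not assumed, and an example shows that the condition on the poles cannot be dropped. As an application, a Schr\"odinger equation with a smooth multiple-well potential is reduced exactly, on the whole line, to a polynomial oscillator whose coefficients are smooth in the energy and in $u^{-2}$. This gives a quantization condition without remainder, valid through degenerate critical energies.
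\end{abstract}

\section{Introduction}\label{sec:intro}

The equations treated in this paper are
\begin{equation}\label{ode}
\frac{d^2w}{dx^2}=u^2Q(x,a,\e)\,w,\qquad Q=\frac{F(x,a,\e)}{D(x)},\qquad \e=u^{-2}.
\end{equation}
Here $u$ is large and positive, $x\in I=[A,B]$, and $a$ is a vector of real parameters. The denominator is $D(x)=\prod_i(x-p_i)^{n_i}$, where the $p_i$ are finitely many distinct interior points of $I$, called the poles. There may be none. The numerator $F$ is real and smooth, meaning $C^\infty$, near $I\times\{0\}\times\{0\}$. The usual form $w''=(u^2f+g)w$ corresponds to $Q=f+\e g$.

Put $F_0=F(\cdot,0,0)$ and $Q_0=F_0/D$. We make two assumptions.
\begin{itemize}
\item[(H1)] The zeros of $F_0$ in $I$ are interior and of finite order. Their total multiplicity is denoted by $m$.
\item[(H2)] Between any two consecutive poles there is a point where $Q_0>0$.
\end{itemize}
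The second is vacuous if there is at most one pole. Nothing is assumed about the way in which the zeros move with $a$. Thus any number of turning points may coalesce with each other or with a pole, at several places at once.

Such confluences figure prominently in Olver's survey of unsolved problems \cite{OlverU}, and the rigorous theory has largely advanced one configuration at a time. For a single transition point see \cite{Cherry,OlverB,Sussman}, and for two coalescing turning points see \cite{OlverT,CPS,DunsterT}. A turning point coalescing with a double pole was treated by Boyd and Dunster \cite{BD}; see also \cite{CDST}. Dunster \cite{DunsterP} has recently obtained simpler expansions in this case, and his paper is our starting point. For arbitrarily many turning points, formal expansions were constructed by Lynn and Keller \cite{LK} and by Zauderer \cite{Z}. Related transformation series are used in exact WKB analysis \cite{AKT}. For analytic coefficients, Sibuya \cite{SibU} proved a uniform simplification in a full neighborhood of one turning point of any order.

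We use the Liouville transformation. If $\zeta'>0$ and $W$ solves $\e W''=R(\zeta)W$, then $w=(\zeta')^{-1/2}W(\zeta)$ solves $\e w''=(\zeta^*R)w$, where
\begin{equation}\label{pull}
\zeta^*R=(\zeta')^2R(\zeta)-\frac\e2\left\{\frac{\zeta'''}{\zeta'}-\frac32\Big(\frac{\zeta''}{\zeta'}\Big)^2\right\}.
\end{equation}
We have $(\zeta\circ X)^*=X^*\zeta^*$. The part of $(x+v)^*Q-Q$ that is linear in $v$ is
\begin{equation}\label{L}
Lv=-\tfrac12\e v'''+L^0v,\qquad L^0v=2Qv'+Q'v.
\end{equation}
This is Appell's operator. It is formally skew-adjoint and annihilates products of solutions of \eqref{ode}.

The customary procedure is to choose $\zeta$ so that \eqref{ode} is close to a comparison equation, and then to bound the error for selected solutions. With several wells and barriers this does not give a representation on all of $I$. An error of order $u^{-j}$ committed in one well can be magnified by a factor $e^{cu}$ in the next barrier. Moreover, for coefficients that are merely smooth one cannot go round the turning points in the complex plane.

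We show that the error can be removed altogether. Our main result, Theorem~\ref{thm:main}, states that under (H1) and (H2) every solution of \eqref{ode} is given exactly by
\begin{equation}\label{rep}
w=\Big(\frac{d\zeta}{dx}\Big)^{-1/2}W(\zeta),\qquad \frac{d^2W}{d\zeta^2}=u^2\,\frac{P(\zeta)}{D(\zeta)}\,W,
\end{equation}
where $P$ is a polynomial of bounded degree and
\begin{equation}\label{exp}
\zeta\sim\sum_{s=0}^\infty\frac{\zeta_s(x,a)}{u^{2s}},\qquad P(\zeta)\sim\sum_{s=0}^\infty\frac{P_s(\zeta,a)}{u^{2s}}
\end{equation}
uniformly for $x\in I$ and $a$ near $0$. If there is no pole, or one pole of order at most two, then $P$ has degree $m$, and the classical comparison equations appear as special cases. The same $\zeta$ serves for all solutions, including exponentially small ones. The connection problem across all the wells and barriers is therefore transferred to the comparison equation without loss. We know of no earlier result of this kind for smooth coefficients. The theorem concerns a real variable, the poles do not coalesce with each other, and the constants in the error terms are not computed.

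As in Sternberg's linearization theorem \cite{St}, we first solve the problem to all orders and then remove a remainder that is smaller than every power of $\e$. The main new ingredient is an estimate for $L$. Although solutions of $Lv=0$ grow exponentially, we prove that $L$ can be inverted, modulo a fixed finite-dimensional space, with the loss of only a power of $\e$. The reason is that an approximate obstruction to solving $Lv=\sigma$ is piecewise close to plus or minus the square of a solution of \eqref{ode}. It has boundedly many significant changes of sign, and so cannot be nearly orthogonal to all polynomials of a certain degree.

The paper is arranged in the following way. In Section~\ref{sec:div} we solve the leading-order linear equation with smooth dependence on parameters, and in Section~\ref{sec:formal} we deduce the reduction to all orders. Section~\ref{sec:bounds} contains the estimate for $L$, and Section~\ref{sec:main} the main theorem, together with an example in which (H2) fails. In Section~\ref{sec:eig} we extend the reduction to the whole line and apply it to eigenvalue problems.

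Throughout, $\cP_d$ is the space of real polynomials of degree at most $d$, with $\cP_d=\{0\}$ for $d<0$. A smooth function is \emph{flat} on a set if it vanishes there with all its derivatives, and $\cO(\e^\infty)$ means $\cO(\e^j)$ for every $j$. The hypotheses persist if $I$ is slightly enlarged, and we use this without comment when composing with maps close to the identity. For Borel's lemma and the Malgrange preparation theorem see \cite[Thms.~1.2.6 and 7.5.5]{Ho}.

\section{The leading-order operator}\label{sec:div}

For a smooth real function $G$ define
\begin{equation}\label{ell}
\ell_Gy=2Gy'+G'y=2\sgn(G)\,|G|^{1/2}\big(|G|^{1/2}y\big)',
\end{equation}
the second form holding where $G\ne0$. Direct calculation gives, for smooth $\Theta>0$,
\begin{equation}\label{unit}
D\,L^0(Dy)=\ell_{DF}\,y,\qquad \ell_{\pm\Theta^2G}\,y=\pm\Theta\,\ell_G(\Theta y).
\end{equation}
The operator $\ell_G$ governs deformations of the differential $G\,dx^2$. These were studied by Kostov \cite{K1,K2} and Lando \cite{La}, and in a semiclassical setting by Colin de Verdi\`ere \cite{CdV}. We need a smooth version on a whole interval, and we include a proof.

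\begin{lemma}\label{lem:div}
Let $G(x,\lambda)$ be smooth for $x\in I$ and $\lambda$ near $\lambda_0$, and let the zeros of $G_0=G(\cdot,\lambda_0)$ be interior and of finite order.

\textup{(i)} The range of $\ell_{G_0}$ on $C^\infty(I)$ is closed and has finite codimension. If $G_0$ is a polynomial of degree $M$, this range and $\cP_{M-2}$ span $C^\infty(I)$.

\textup{(ii)} Let $h_i(x,\lambda)$ be finitely many smooth functions which at $\lambda_0$ span $C^\infty(I)$ modulo this range. Then $\lambda_0$ has a neighborhood $\Lambda$ such that, for every open $\Lambda'\subseteq\Lambda$, every smooth $r$ on $I\times\Lambda'$ can be written
\begin{equation}\label{divide}
r=\ell_Gy+\sum_i\gamma_i(\lambda)h_i
\end{equation}
with $y(x,\lambda)$ and $\gamma_i(\lambda)$ smooth.
\end{lemma}

\begin{proof}
Since $\ell_G$ commutes with multiplication by functions of $\lambda$, representations such as \eqref{divide} can be localized and patched by partitions of unity in the parameters. Let
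\[
\Pi(x,c)=x^M+\sum_{j=0}^{M-2}c_jx^j\qquad(M\ge1),
\]
and consider the following assertion.

$(\mathrm D_M)$ \emph{Every smooth $r(x,c,\mu)$, where $\mu$ denotes any further parameters, equals $\ell_\Pi y+p$, with $y$ and $p$ smooth and $p(\cdot,c,\mu)\in\cP_{M-2}$.}

\emph{Step 1. The lemma holds if $(\mathrm D_M)$ holds for the order $M$ of each zero of $G_0$.}
Near such a zero $x_i$, the preparation theorem gives $G=\pm\Theta_i^2\,\Pi(x-x_i(\lambda),c(\lambda))$ with $\Theta_i>0$. By \eqref{unit} and $(\mathrm D_M)$, we have $r=\ell_Gy_i+\Theta_iq_i$ on a fixed neighborhood of $x_i$, with $q_i(\cdot,\lambda)\in\cP_{M-2}$. Take fixed cutoffs $\chi_i$ equal to $1$ near $x_i$. Then
\[
\tilde r=r-\sum_i\{\ell_G(\chi_iy_i)+\chi_i\Theta_iq_i\}
\]
vanishes on fixed neighborhoods of the $x_i$, and these contain all zeros of $G$ when $\lambda$ is near $\lambda_0$. In each gap between the neighborhoods, subtract a multiple of a fixed bump function so that $\int\tilde r|G|^{-1/2}dx=0$ over the gap. By \eqref{ell}, what remains is $\ell_Gy$ with $y$ vanishing near the $x_i$. Hence \eqref{divide} holds on a fixed neighborhood with some finite family $g_j(x,\lambda)$, independent of $r$, in place of the $h_i$.

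In particular $\ell_{G_0}$ has range of finite codimension, and the range is then closed by the open mapping theorem. If $G_0$ is a polynomial of degree $M$, then $\ell_{G_0}x^j$ has degree exactly $M+j-1$ whenever $M+j\ge1$. The sum of the range and $\cP_{M-2}$ is thus closed and contains all polynomials, which proves (i).

For (ii), each $g_j$ differs from an expression of the form \eqref{divide} by a function vanishing at $\lambda_0$. Write this function as $\sum_l(\lambda-\lambda_0)_l\,r_{jl}$, and expand each $r_{jl}$ in terms of the family $g$. Modulo expressions of the form \eqref{divide} we obtain $g\equiv\mathsf A(\lambda)g$, where the matrix $\mathsf A$ vanishes at $\lambda_0$. Inverting $1-\mathsf A$ proves (ii).

\emph{Step 2. Proof of $(\mathrm D_M)$ by induction on $M$.}
It suffices to work on a compact interval with all real zeros of $\Pi$ in its interior, since the solution then continues by \eqref{ell}. If $c\neq0$, all zeros have order less than $M$, so the assertion holds near $c$ by Step~1.

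For $c=0$, write $r=p+x^{M-1}r_1$ and take $y=\int_0^1s^{M-1}r_1(xs^2)\,ds$. This settles the case $M=1$. In general, it allows us to solve recursively for the Taylor coefficients in $c$. By Borel's lemma we may therefore assume that $r$ is flat at $c=0$, for $|x|\le1$ and $\mu$ in a compact set.

Put $x=tX$ and $c_j=t^{M-j}C_j$, where $|C|=1$. The zeros of $\Pi(X,C)$ lie in $|X|\le2$. By the case $c\ne0$, with $t$ as a further parameter, $r=\ell_{\Pi(\cdot,C)}\hat y+\hat p$ for $|X|\le3$ and small $t$. Now $r$ is flat at $t=0$, and the operator does not involve $t$. Each Taylor coefficient $(\hat y_j,\hat p_j)$ in $t$ therefore solves the homogeneous equation. So does a Borel sum $\sum_jt^j\chi(t/\delta_j)(\hat y_j,\hat p_j)$, where $\chi$ is a cutoff. After subtracting this sum, $\hat y$ and $\hat p$ are flat at $t=0$.

For $c\neq0$ set $p=\hat p(x/t)$, and $y=t^{1-M}\hat y(x/t)$ on $|x|\le3t$. Continue $y$ to $|x|\le1$ by integrating $\ell_\Pi y=r-p$ with \eqref{ell}. On $|x|\ge3t$ we have $|\Pi|\ge t^M$, and each derivative of $(t,C)$ with respect to $c$ is bounded by a power of $1/t$. Hence all derivatives of $y$ and $p$ are $\cO(t^\infty)$, and both extend smoothly by zero to $c=0$.
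\end{proof}

\section{Reduction to all orders}\label{sec:formal}

We first determine the comparison equation for $a=0$ and $\e=0$. Call $Q_0$ \emph{regular} if there is no pole, or if there is one pole and $Q_0=\cO((x-p_1)^{-2})$ there. In the latter case we take $p_1=0$.

\begin{lemma}\label{lem:base}
Under \textup{(H1)} there are a polynomial $\bar P$ and a smooth function $\bar Z$, with $\bar Z'>0$ and $\bar Z(p_i)=p_i$, such that
\[
Q_0=(\bar Z')^2\,\bar P(\bar Z)/D(\bar Z)\quad\text{on }I.
\]
If $Q_0$ is regular, $\bar P$ can be taken of degree $m$.
\end{lemma}

\begin{proof}
Write $F_0=\pm\Pi\Theta^2$, with $\Pi$ a polynomial and $\Theta>0$. By Lemma~\ref{lem:div}(i), the functions $\Theta_1$ for which $2\Pi(\Theta-\Theta_1)=\ell_{D\Pi}\,y$ is solvable form a closed affine subspace of finite codimension. It therefore contains polynomials arbitrarily close to $\Theta$, and for these $y$ can be taken small, by the open mapping theorem. Put $\Theta_t=\Theta+t(\Theta_1-\Theta)$, $Q_t=\pm\Pi\Theta_t^2/D$ and $v_t=Dy/\Theta_t$. From \eqref{unit}, $\partial_tQ_t+2Q_tv_t'+Q_t'v_t=0$. The flow of $v_t$ from $t=0$ to $t=1$ gives $\bar Z$, with $\bar P=\pm\Pi\Theta_1^2$.

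For regular $Q_0$ we construct $R=\bar P/D$ by matching integrals. Suppose first that $Q_0$ has at worst a simple pole. List the zeros of $F_0$ and the pole as $x_1<\dots<x_l$, let $\nu_j\ge-1$ be the order of $Q_0$ at $x_j$, and put $R=C\prod_j(\zeta-z_j)^{\nu_j}$. We require
\begin{equation}\label{lengths}
\int_{z_j}^{z_{j+1}}|R|^{1/2}d\zeta=\int_{x_j}^{x_{j+1}}|Q_0|^{1/2}dx .
\end{equation}
There is nothing to solve if $l\le1$. Otherwise, let the gaps $z_{j+1}-z_j\ge0$ have sum $1$. Since at most one $\nu_j$ is negative, the integrals on the left are continuous in the gaps, and each vanishes exactly when its gap does. Dividing by their sum gives a continuous map of a simplex which takes every face into itself. Such a map is onto, by Brouwer's theorem. A choice of $C$, with the appropriate sign, then gives \eqref{lengths}, and a translation places the pole at $0$.

Define $\bar Z$ by equating primitives of $|R|^{1/2}$ and $|Q_0|^{1/2}$, with $x_j\mapsto z_j$. This is possible on all of $I$ because $\sum\nu_j\ge-1$. Near $x_j$ and $z_j$, each primitive is a constant plus $\sgn(t)|t|^{1+\nu_j/2}$ in a smooth local coordinate $t$. Hence $\bar Z$ is smooth and $\bar Z'>0$.

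It remains to treat $Q_0\sim Cx^{-2}$ with $C\neq0$. Put $R=C\zeta^{-2}\prod_j(1-\zeta/z_j)^{\nu_j}$, the product corresponding to the zeros $x_j\ne0$, and let $H=|\zeta^2R/C|^{1/2}$. We impose \eqref{lengths} for consecutive zeros on the same side of $0$, taking their ratios as unknowns. If there are zeros on both sides, let the nearest be $-s$ and $1$, and also require the principal value of $\int_{-s}^1H\,d\zeta/\zeta$ to equal its counterpart for $Q_0$.

We have $H(\zeta)\ge2^{-m/2}$ unless some $\zeta/z_j$ lies in $(\frac12,2)$. Thus each integral in \eqref{lengths} vanishes when its ratio is $1$, and tends to infinity with that ratio, uniformly in the other unknowns. The part of the principal value over $|\zeta|\le\min(s,1)$ is bounded. The principal value therefore tends uniformly to $+\infty$ as $s\to0$, and to $-\infty$ as $s\to\infty$. The Poincar\'e--Miranda theorem gives a solution. Now define $\bar Z$ by equating $\zeta\exp\int_0^\zeta(H-1)\,d\zeta/\zeta$ to a positive multiple of its counterpart for $Q_0$, chosen so that $x_j\mapsto z_j$. Smoothness follows as before.
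\end{proof}

Set $d=m$ if $Q_0$ is regular, and $d=\deg(D\bar P)$ otherwise. The next proof uses Moser's path method \cite{Mo}.

\begin{proposition}\label{prop:formal}
Let $F(x,\lambda,\e)$ be any smooth family with $F(\cdot,0,0)=F_0$ satisfying \textup{(H1)}. For $(\lambda,\e)$ near $0$ there are smooth $Z(x,\lambda,\e)$, $P(\cdot,\lambda,\e)\in\cP_d$ and $r(x,\lambda,\e)$ such that $Z(p_i)=p_i$, $r$ is flat at $\e=0$, and
\begin{equation}\label{formal}
Z^*(P/D)=(F+r)/D.
\end{equation}
At $(\lambda,\e)=0$ we have $Z=\bar Z$ and $P=\bar P$.
\end{proposition}

\begin{proof}
Transformations fixing the poles preserve the class of functions with smooth numerator and denominator $D$. Applying $(\bar Z^{-1})^*$, we may thus assume that $F_0=\bar P$. For $c\in\cP_d$ and $0\le t\le1$ put
\[
Q_{t,c}=\{\bar P+c+t(F-\bar P)\}/D,
\]
and form $L$ and $L^0$ with this coefficient. It equals $\bar P/D$ at $(c,\lambda,\e)=0$, for every $t$.

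At such a point, $\cP_d$ and the functions $DL^0(Dy)$ span all smooth functions if $d=\deg(D\bar P)$, by \eqref{unit} and Lemma~\ref{lem:div}(i). In the regular case we must still account for the degrees $m+1,\dots,m+n_1-2$. For this we adjoin
\[
DL^0(x^j)=\{(2j-n_1)\bar P+x\bar P'\}\,x^{j-1}\qquad(2\le j<n_1).
\]
These have degree exactly $m+j-1$, since $m-n_1\ge-2$.

By Lemma~\ref{lem:div}(ii) and a partition of unity in $t$, on a fixed parameter neighborhood every smooth function is $DL^0v+\gamma$. Here $v$ and $\gamma$ are smooth, $v(p_i)=0$, and $\gamma$ takes values in $\cP_d$. Since $DL-DL^0=-\frac12\e D\,\partial_x^3$, iteration and Borel's lemma give the same statement for $DL$, up to a function flat at $\e=0$. Write $F-\bar P$ as a combination of $\e$ and the components of $\lambda$, and apply this to the coefficients. We obtain
\[
F-\bar P=DLv+\gamma+\text{flat},
\]
where $v$ and $\gamma$ vanish at $(\lambda,\e)=0$.

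For small $(\lambda,\e)$ the system $\partial_tZ_t=-v(Z_t,c_t,\lambda,\e,t)$, $\partial_tc_t=-\gamma(c_t,\lambda,\e,t)$, with $Z_1=x$ and $c_1=0$, is therefore solvable on $[0,1]$. Its solution fixes the poles, and
\[
\partial_t\big(Z_t^*Q_{t,c_t}\big)=(Z_t')^2\,\Big[\frac{F-\bar P-\gamma-DLv}{D}\Big](Z_t).
\]
The right side is a flat function divided by $D$. Integration in $t$ gives \eqref{formal} with $Z=Z_0$ and $P=\bar P+c_0$.
\end{proof}

\section{Bounds for the linearized equation}\label{sec:bounds}

Assume (H1) and (H2). If there is no pole, enlarge $I$ slightly and adjoin a point $p_1$, with $n_1=0$, outside the original interval. By a linear change of $x$ we may suppose that $I$ has length at most $1$. Put $\rho(x)=\prod_i(x-p_i)$, and fix an integer $n\ge2$ with $n\ge n_i$ for all $i$.

Between each pair of consecutive poles choose a closed interval $J_j$ on which $Q_0>0$. Choose also a nonzero smooth function $e_j\ge0$ supported in the middle third of $J_j$. The midpoints of the $J_j$ divide $I$ into \emph{cells}, each containing one pole. In a cell, $|\rho|$ is comparable to the distance from that pole.

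In this section $F$ is any smooth function in a sufficiently small $C^{m+n+1}$ neighborhood of $F_0$, and $\e>0$ is small. The neighborhood, the range of $\e$, and the positive constants $c,C$ may depend on the integer $K$ below. It is essential that the exponents denoted by $N$ do not.

We shall use an elementary local bound. If $J\subset I$ is an interval containing $x$ and having length $l=c\e|\rho(x)|^n$, then
\begin{equation}\label{local}
l|v'(x)|+l^2|v''(x)|\le C\Big(\sup_J|v|+\frac{l^2}{\e}\int_J|Lv|\Big).
\end{equation}
Indeed, when $J$ is rescaled to unit length, the equation for $v'''$ given by \eqref{L} has bounded coefficients.

\begin{theorem}\label{thm:est}
There are integers $N$ and $d_1$, depending only on $F_0$ and $D$, with the following property. Let $K\ge N$, and let $\cQ$ be the span of $\rho^K\cP_{d_1}$ and the $e_j$, with any fixed norm. Then
\begin{equation}\label{apriori}
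\sup_I|\rho|^{K+N}|\phi|\le C\e^{-N}\Big(\int_I|\rho|^{K-N}|L\phi|+\max_{q\in\cQ,\ \|q\|=1}\Big|\int_Iq\phi\Big|\Big)
\end{equation}
for all real smooth $\phi$ vanishing near $A$, $B$ and the poles.
\end{theorem}

\begin{proof}
When working in a cell we take its pole as the origin. By Rolle's theorem, every function close to $x^nQ_0$ in $C^{m+n+1}$ has at most $m_1=m+n$ zeros in the cell. Let $d_1$ be $2(m_1+2)$ times the number of cells, and put
\[
N_1=2m_1n+2n+4,\qquad N_2=n(d_1+1),\qquad \kappa=\tfrac12(K-N_1),
\]
where $K\ge2N_1+N_2$. Normalize $\phi$ so that $\sup|\rho|^{K+N_2}|\phi|=1$. Let $\psi=L\phi$ and
\[
\eta=\int_I|\rho|^{K-2N_1-N_2}|\psi|+\max_{\|q\|=1}\Big|\int_Iq\phi\Big|+e^{-c_0/\sqrt\e},
\]
where $c_0>0$ is a small constant. It suffices to prove that
\begin{equation}\label{goal}
\eta\ge c\,\e^{2(N_1+d_1+1)},
\end{equation}
for then \eqref{apriori} holds with $N=2N_1+N_2$. We may assume that $\eta\le1$.

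For a solution $w$ of \eqref{ode}, the vector $z=(w,\sqrt\e\,w')^T$ satisfies $z'=\mathcal Az$. We define a matrix $\Phi$ which reduces to $zz^T$ when $\phi=w^2$:
\[
\mathcal A=\frac1{\sqrt\e}\begin{pmatrix}0&1\\Q&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\phi&\frac12\sqrt\e\,\phi'\\[2pt]\frac12\sqrt\e\,\phi'&\frac12\e\phi''-Q\phi\end{pmatrix}.
\]
With $\Delta=\det\Phi$, differentiation gives
\begin{equation}\label{Phi}
\Phi'=\mathcal A\Phi+\Phi\mathcal A^T-\psi\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \Delta'=-\phi\psi .
\end{equation}
Where $\phi\ne0$, the function $y=|\phi|^{1/2}$ satisfies Ermakov's equation
\begin{equation}\label{erm}
\e y''=Qy+\Delta/y^3 .
\end{equation}

\emph{Step 1. The determinant is small.}
On $J_j$ the Riccati equation $\sqrt\e\,\mu'+\mu^2=Q$ has solutions $\mu_\pm$ with $c\le\pm\mu_\pm\le C$. They are obtained by starting from $\sqrt Q$ at the left end and from $-\sqrt Q$ at the right end, respectively. Put $z_\pm=(1,\mu_\pm)^T$ and write
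\[
\Phi=\alpha_+z_+z_+^T+\alpha_-z_-z_-^T+\gamma\,\frac{z_+z_-^T+z_-z_+^T}{\mu_+-\mu_-}.
\]
Then \eqref{Phi} becomes $\alpha_\pm'=2\e^{-1/2}\mu_\pm\alpha_\pm+\cO(|\psi|)$ and $\gamma'=\cO(|\psi|)$. By \eqref{local}, $\|\Phi\|\le C\e^{-2}$ on $J_j$. Integrate $\alpha_+$ from the right end and $\alpha_-$ from the left end. On the middle third we find that $\alpha_\pm=\cO(\eta)$, and that $\gamma$ is constant to within $\cO(\eta)$. Since $\phi=\alpha_++\alpha_-+2\gamma/(\mu_+-\mu_-)$ and $\int e_j\phi=\cO(\eta)$, also $\gamma=\cO(\eta)$.

Thus $\Phi=\cO(\eta)$ at both ends of every cell. Integrate $\Delta'=-\phi\psi$ from these ends towards the pole. As $(K+N_2)+(K-2N_1-N_2)=4\kappa$, we obtain
\begin{equation}\label{det}
|\Delta|\le C\eta\,|\rho|^{-4\kappa}.
\end{equation}

\emph{Step 2. There are few significant changes of sign.}
We claim that $I$ can be divided into at most $d_1$ intervals, on each of which, for a suitable sign $\varsigma=\pm1$,
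\begin{equation}\label{sign}
\varsigma\,\rho^K\phi\ge-C\e^{-N_1}\eta^{1/2}.
\end{equation}
In a cell put $\omega=(\kappa+1)/|x|$. For small $\e$ the function $x^n(Q-\e\omega^2)$ has at most $m_1$ zeros. These and the pole cut the cell into at most $m_1+2$ pieces, which are of two kinds.

Suppose first that $Q\ge\e\omega^2$ on the piece. At an interior positive local maximum of $|x|^\kappa y$ we have $y''/y\le\kappa(\kappa+1)/x^2$. Then \eqref{erm} gives $\Delta\le-\e\phi^2$, and \eqref{det} gives $|x|^{2\kappa}|\phi|\le C(\eta/\e)^{1/2}$. Every component of the set where this last bound fails must therefore reach an end of the piece. There are at most two such components, and $\phi$ has one sign on each. Hence \eqref{sign} holds after the piece is cut in two.

Suppose next that $Q\le\e\omega^2$ on the piece. We first bound the transfer matrix $U(x,t)$ of $z'=\mathcal Az$. Put $H=\max(-Q,0)+\e\omega^2$, $\mathcal E=\e(w')^2+Hw^2$ and $\tilde F=x^nQ$. Then $\mathcal E'=2(Q+H)ww'+H'w^2$ and $0\le Q+H\le2\e\omega^2$. Almost everywhere, therefore,
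\[
\frac{|\mathcal E'|}{\mathcal E}\le2\omega+\frac{|H'|}{H}\le\frac{2\kappa+n+4}{|x|}+\frac{|\tilde F'|}{|\tilde F|+\e|x|^n}.
\]
The function $\tilde F$ takes each small value at most $m_1$ times. The integral of the last term over $|x|\ge\delta$ is thus at most $2m_1\log(\e^{-1}\delta^{-n})+C$. Since $\e|z|^2\le\mathcal E\le C|x|^{-n}|z|^2$, it follows that within the piece
\begin{equation}\label{U}
\|U(x,t)\|^2\le C(\e|x|)^{-N_1}|t/x|^{2\kappa}\qquad(|x|\le|t|).
\end{equation}

Let $t$ be the zero of $\tr\Phi$ in the piece that is farthest from the pole, if there is one. Since $\Phi(t)$ is symmetric and has trace zero, $\|\Phi(t)\|=|\Delta(t)|^{1/2}$. Variation of constants in \eqref{Phi}, with \eqref{det} and \eqref{U}, gives for $|x|\le|t|$
\[
|x|^K\|\Phi(x)\|\le C\e^{-N_1}\Big(|t|^{2\kappa}\|\Phi(t)\|+\int_I|\rho|^{2\kappa}|\psi|\Big)\le C\e^{-N_1}\eta^{1/2}.
\]
On this part of the piece \eqref{sign} holds with either sign. On the rest of the piece $\tr\Phi$ has constant sign. The identity
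\[
\phi\,\tr\Phi=\phi^2+\Delta+\tfrac14\e(\phi')^2
\]
shows that $\phi$ has that same sign wherever $\phi^2>|\Delta|$. By \eqref{det}, \eqref{sign} holds on the whole piece, and the claim is proved.

Choose $p\in\cP_{d_1}$ with leading coefficient $\pm1$, with all its zeros in $I$, and with the sign $\varsigma$ on each of the intervals. By \eqref{sign} and the definition of $\eta$,
\begin{equation}\label{upper}
\int_I|p\rho^K\phi|\le\int_Ip\rho^K\phi+C\e^{-N_1}\eta^{1/2}\le C\e^{-N_1}\eta^{1/2}.
\end{equation}

\emph{Step 3. A lower bound for the same integral.}
Let $|\rho|^{K+N_2}|\phi|$ attain its maximum $1$ at $x_0$. Put $\delta=|\rho(x_0)|$ and $y_0=y(x_0)$. Then $|y'(x_0)|\le Cy_0/\delta$. For $|x-x_0|\le c\delta$ we have $y\le Cy_0$, and $|\Delta|\le Cy_0^4$ by \eqref{det}. As long as $y\ge y_0/2$, equation \eqref{erm} gives $|y''|\le C\e^{-1}\delta^{-n}y_0$. Hence $y\ge y_0/2$ on an interval of length $l=c\e\delta^n$ about $x_0$. The integral of $|p|$ over any interval of length $l\le1$ is at least $c\,l^{d_1+1}$, so
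\[
\int_I|p\rho^K\phi|\ge c\,\delta^{-N_2}(\e\delta^n)^{d_1+1}=c\,\e^{d_1+1}.
\]
Comparison with \eqref{upper} proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor:solve}
After $N$ is increased by an amount independent of $K$, the following holds. If $\|\sigma\|_*=\int_I|\rho|^{-K-N}|\sigma|$ is finite, there are $v$ and $q\in\cQ$ such that $Lv=\sigma+q$ away from the poles and
\begin{equation}\label{solve}
\sup_I|\rho|^{N-K}\big(|v|+|v'|+|v''|\big)+\|q\|\le C\e^{-N}\|\sigma\|_* .
\end{equation}
\end{corollary}

\begin{proof}
Associate with $\phi$ the element of $L^1(I)\times\cQ^*$ consisting of $|\rho|^{K-N}L\phi$ and the functional $q\mapsto\int q\phi$. By \eqref{apriori}, $\int\sigma\phi$ is a linear function of this element, of norm at most $C\e^{-N}\|\sigma\|_*$. The Hahn--Banach theorem gives $v$ and $q$, with $|\rho|^{N-K}|v|$ and $\|q\|$ obeying this bound, such that $\int\sigma\phi=-\int vL\phi-\int q\phi$ for all $\phi$. Thus $Lv=\sigma+q$ in the sense of distributions, and $v''$ is locally absolutely continuous away from the poles. The bounds for $v'$ and $v''$ follow from \eqref{local}.
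\end{proof}

\section{Main expansions}\label{sec:main}

We now remove the remainder in \eqref{formal}. Corollary~\ref{cor:solve} allows this only at the price of a term $q\in\cQ$. We compensate by introducing additional parameters before applying Proposition~\ref{prop:formal}, which does not change the degree $d$.

Fix $k\ge3$ and take $K=3N+n+2+k(n+k)$. Let $\mathcal B$ be the sum of $D\cQ$ and the space of polynomials of degree less than $\deg(D\rho^{K+N})$. Apply Proposition~\ref{prop:formal} to the family $F+b$, with $b\in\mathcal B$ and $\lambda=(a,b)$. This gives
\[
Q_b:=Z^*(P/D)=Q+(b+r)/D .
\]
By Hermite interpolation at the poles, $r=T_b+D\sigma_b$, where $T_b\in\mathcal B$ is a polynomial and $\rho^{-K-N}\sigma_b$ is smooth. Both are flat at $\e=0$. We shall have $(x+v)^*Q_b=Q$ if
\begin{equation}\label{system}
(x+v)^*Q_b=Q_b-\sigma_b+q,\qquad b=-T_b-Dq .
\end{equation}
Multiply the first equation by $1+v'$, and let $L_b$ be the operator \eqref{L} formed with $Q_b$. The equation becomes
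\begin{equation}\label{nonlin}
L_bv=q-\sigma_b+\cN(v,q,b),
\end{equation}
where
\begin{equation}\label{N}
\cN=v'(q-\sigma_b)-\frac{3\e(v'')^2}{4(1+v')}-\big\{(1+v')^3Q_b(x+v)-(1+3v')Q_b-Q_b'v\big\}.
\end{equation}
Note that $\cN$ does not contain $v'''$.

Choose $\tau=\tau(\e)>0$ with $\tau=\cO(\e^\infty)$, such that $\|T_b\|+\sup|\rho^{-K-N}\sigma_b|\le\tau^2$ for all small $a$ and $b$. Fix $a$ and $\e$. Let $\mathcal K$ be the set of $(v,q,b)\in C^2(I)\times\cQ\times\mathcal B$ for which
\[
|v|+|v'|+|v''|\le\tau|\rho|^{K-N},\qquad\operatorname{Lip}(v'')\le\tau,\qquad\|q\|\le\tau,\qquad\|b\|\le\tau .
\]
This set is convex and compact. Since $Q_b^{(j)}=\cO(|\rho|^{-n-j})$ and $|q|\le C\tau|\rho|^K$, Taylor's formula gives on $\mathcal K$
\begin{equation}\label{Nbound}
|\cN|\le C\tau^2|\rho|^{2(K-N)-n-2}\le C\tau^2|\rho|^{K+N}.
\end{equation}
Thus the quadratic terms regain the powers of $\rho$ lost in \eqref{solve}. It is here that we need $N$ to be independent of $K$.

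To each $(v,q,b)\in\mathcal K$ assign the set of all $(\hat v,\hat q,\hat b)\in\mathcal K$ such that
\[
L_b\hat v=\hat q-\sigma_b+\cN(v,q,b)\quad\text{away from the poles},\qquad\hat b=-T_b-D\hat q .
\]
This set is convex. It is also nonempty for small $\e$. Indeed, Corollary~\ref{cor:solve} and \eqref{Nbound} provide a solution for which the left side of \eqref{solve} is at most $C\e^{-N}\tau^2$. The equations then bound $|\hat v'''|$ and $\|\hat b\|$ by $C\e^{-N-1}\tau^2$, which is less than $\tau$. The assignment has a closed graph, because both equations pass to the limit in the sense of distributions.

A map from a compact convex subset of a Banach space to its nonempty convex subsets has a fixed point if its graph is closed; this is Kakutani's theorem as extended in \cite{BK}. Hence \eqref{system} has a solution in $\mathcal K$.

By \eqref{nonlin}, $v$ is smooth away from the poles. Solve that equation for $v'''$ and differentiate repeatedly. Up to order $k$, each step costs at most a factor $C\e^{-1}|\rho|^{-n-k}$. By the choice of $K$, we get $v^{(j)}=\cO(\e^\infty)|\rho|$ for $j\le k$. Hence $v\in C^k(I)$, with norm $\cO(\e^\infty)$ uniformly in $a$.

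Finally, set $\zeta=Z(x+v,a,b,\e)$ and $P=P(\cdot,a,b,\e)$. Then $\zeta^*(P/D)=(x+v)^*Q_b=Q$. These functions differ by $\cO(\e^\infty)$ from $Z(x,a,0,\e)$ and $P(\cdot,a,0,\e)$, whose Taylor series in $\e$ give \eqref{exp}. We have proved our main result.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. There is an integer $d$, depending only on $F_0$ and $D$, such that the following holds for each integer $k\ge3$. For all $a$ in a neighborhood of $0$ and all $u\ge u_0$, where $u_0$ is independent of $a$, there are $P\in\cP_d$ and $\zeta\in C^k(I)$ such that
\[
Q=\zeta^*(P/D),\qquad\zeta'>0,\qquad\zeta(p_i)=p_i ,
\]
and $\zeta$ is smooth away from the poles. Consequently, on each interval into which the poles divide $I$, the solutions of \eqref{ode} are exactly the functions \eqref{rep}.

As $u\to\infty$, the expansions \eqref{exp} hold in $C^k(I)$ and in $\cP_d$, uniformly in $a$. Their coefficients are smooth in all variables, and $\zeta_0'>0$.

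If there is no pole, or if there is one pole and $Q_0=\cO((x-p_1)^{-2})$ there, then $P$ has degree exactly $m$.
\end{theorem}

Without poles, the cases $m=1$ and $m=2$ give the equations of Airy and Weber. With $D=x^2$ they give those of Bessel and Whittaker. Take, for instance, the setting of \cite{BD,DunsterP}, where $m=1$, $F(0)=\frac14(\alpha^2-\e)$, and the turning point tends to the pole as $\alpha\to0$. The value $P(0)=F(0)$ is preserved by \eqref{pull}. After $\zeta$ is scaled, the solutions for $x>0$ are exactly
\[
w=(\zeta/\zeta')^{1/2}\,\mathcal C_{u\alpha}\big(u\zeta^{1/2}\big),
\]
where $\mathcal C$ is any cylinder function.

With $d=m$ one cannot take $k=\infty$ at a pole. For $Q=(1+x)/x^2$ on $[-\frac12,\frac12]$, the comparison solutions are $\zeta^{(1\pm\mu)/2}$, where $\mu=(1+4u^2)^{1/2}$. But the solution $x^{1/2}K_\mu(2ux^{1/2})$ of \eqref{ode} contains a logarithm whenever $\mu$ is an integer.

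\subsection{An example with two poles}

When no barrier separates two poles, the reflection of waves between them can obstruct the reduction.

\begin{proposition}
Let $I=[-2,2]$ and $D=(1-x^2)^2$. Let $\chi\ge0$ be a nonzero smooth function of compact support on $\R$. Put $F=-1+\e\chi(\operatorname{artanh}x)$ for $|x|<1$, and $F=-1$ elsewhere. Then \textup{(H1)} holds, but the conclusion of Theorem~\ref{thm:main} fails for every $d$.
\end{proposition}

\begin{proof}
The substitution $x=\tanh t$ transforms \eqref{ode} on $(-1,1)$ into $y''=(\chi-\kappa^2)y$, where now $\kappa^2=u^2-1$. Let $y$ be the solution equal to $e^{i\kappa t}$ for large positive $t$. For large negative $t$ it equals $\alpha e^{i\kappa t}+\beta e^{-i\kappa t}$, with
\[
2i\kappa\beta=\int_\R e^{i\kappa t}\chi y\,dt .
\]
By the Volterra equation for $y$, the right side is an entire function of $\kappa$ of exponential type. It is bounded on $\R$, has even modulus there, and is positive at $\kappa=0$. The logarithm of its modulus is therefore integrable against $d\kappa/(1+\kappa^2)$ \cite[Chap.~III]{Ko}. Hence $\beta$ is not $\cO(e^{-cu})$ for any $c>0$.

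Suppose that the conclusion held. Then $P$ tends in $\cP_d$ to a polynomial that is negative on $[-1,1]$. With $\zeta=\tanh s$, the comparison equation becomes $Y''+u^2\Psi Y=0$, where $\Psi=-P(\tanh s)-\e$. In a fixed strip about the real axis, $\Psi$ is analytic, has real part bounded below by a positive constant, and approaches its limits exponentially.

In the Liouville--Green variable $\xi=\int\Psi^{1/2}ds$, the function $\hat Y=\Psi^{1/4}Y$ satisfies $\hat Y''+(u^2-\psi)\hat Y=0$. Here $\psi$ is analytic and exponentially decaying in a fixed strip $|\Im\xi|\le\delta$, uniformly in $u$. Consider the solution with $\hat Y\sim e^{iu\xi}$ as $\Re\xi\to+\infty$. By the Volterra equation along horizontal lines, $e^{-iu\xi}\hat Y$ is uniformly bounded in the strip. As $\Re\xi\to-\infty$ it equals $\hat\alpha+\hat\beta e^{-2iu\xi}+o(1)$. Taking $\Im\xi=\delta$ gives $\hat\beta=\cO(e^{-2u\delta})$.

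Since $\zeta$ is $C^1$ at $\pm1$ with positive derivative, $s-t$ has finite limits and $ds/dt\to1$ as $t\to\pm\infty$. The transformation therefore takes this solution to a multiple of $y$, and $|\beta|=|\hat\beta|$. This is a contradiction.
\end{proof}

\section{Eigenvalue problems}\label{sec:eig}

We apply the theory to the Schr\"odinger equation
\begin{equation}\label{schr}
-u^{-2}w''+V(x)w=Ew\qquad(x\in\R),
\end{equation}
where $V$ is real and smooth. Fix $E_0<\liminf_{|x|\to\infty}V$. Suppose that the zeros of $V-E_0$ have finite order, with total multiplicity $m>0$; then $m$ is even. Here we can strengthen Theorem~\ref{thm:main} in two ways: the reduction is smooth in the parameters, and it matches the solutions that are recessive at $\pm\infty$.

\begin{theorem}\label{thm:line}
There are real functions $c_0,\dots,c_{m-2}$ of $(E,\e)$, smooth near $(E_0,0)$ up to and including $\e=0$, with the following property. For $E$ near $E_0$ and large $u$, a smooth increasing diffeomorphism $\zeta$ of $\R$ transforms \eqref{schr} exactly into
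\begin{equation}\label{poly}
\frac{d^2W}{d\zeta^2}=u^2\Big\{\zeta^m+\sum_{j=0}^{m-2}c_j(E,u^{-2})\,\zeta^j\Big\}W .
\end{equation}
The solutions that are square integrable at $+\infty$ correspond to each other, and likewise at $-\infty$. On any prescribed compact interval, $\zeta$ can be taken smooth in $(x,E,\e)$ up to $\e=0$.
\end{theorem}

\begin{proof}
Take $I$ to contain the prescribed interval, and to have the zeros of $V-E_0$ in its interior. Apply Corollary~\ref{cor:solve}, with the adjoined point $p_1$ outside $I$. It gives a finite-dimensional space $\cQ$ of polynomials such that every $\sigma\in L^2(I)$ equals $Lv-q$, with
\begin{equation}\label{H3}
\|v\|_{H^3(I)}+\|q\|\le C\e^{-N}\|\sigma\|_{L^2(I)}.
\end{equation}
From now on $N$ may increase from line to line. For small $b\in\cQ$ let $Q^b=V-E+\chi b$, where $\chi$ is a cutoff equal to $1$ near $I$. Proposition~\ref{prop:formal} gives $\tilde Q:=Z^*P=Q^b+r$ near $I$, with $P$ of degree $m$.

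\emph{Step 1. The recessive solutions.}
We describe the end $B$, the end $A$ being symmetric. Let $\varkappa(x,b)$ be the logarithmic derivative of the solution of $\e w''=Q^bw$ that is square integrable at $+\infty$. Let $M(x)$ be that of $(Z')^{-1/2}Y(Z)$, where $Y$ is the corresponding solution of $\e Y''=PY$. Both $Q^b$ and $P$ have positive lower bounds on the half-lines concerned. By the Riccati equation, $\varkappa$ and $M$ are at most $-c/\sqrt\e$ near $B$.

Call a function \emph{moderate} if it is smooth for $\e>0$ and each of its derivatives is bounded by some power of $1/\e$. We claim that $\varkappa$ and $M$ are moderate. The form $\int(\e|w'|^2+Q^b|w|^2)$ on the half-line remains coercive for small complex $E-E_0$ and $b$, and for $|\arg\e|<\pi/4$. By the Lax--Milgram theorem, the recessive solution with initial value $1$ is holomorphic in these parameters, with $H^1$ norm bounded by a power of $1/|\e|$. The differential equation and Cauchy's estimates then give the claim for $\varkappa$. The same argument, with the coefficients of $P$ as parameters, applies to $M$.

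Furthermore, $(\varkappa-M)'+(\varkappa+M)(\varkappa-M)=-r/\e$. Integrating from $B+\delta$ to $B$, with a small fixed $\delta>0$, shows that $\varkappa-M=\cO(\e^\infty)$ at $B$.

\emph{Step 2. The transformation on $I$.}
We seek $(v,q)\in H^3(I)\times\cQ$ such that
\begin{gather}
(x+v)^*\tilde Q=Q^{b+q}\quad\text{on }I,\label{line1}\\
(1+v')M(x+v)-\frac{v''}{2(1+v')}=\varkappa(x,b+q)\quad\text{at }x=A,B.\label{line2}
\end{gather}
Condition \eqref{line2} says that the recessive solutions correspond. Rewrite \eqref{line1} as in \eqref{nonlin}. The system takes the form $T(v,q)=S+\cN(v,q)$ in $L^2(I)\times\R^2$, where $S=\cO(\e^\infty)$ and
\[
T(v,q)=\Big(Lv-q,\ \big[(Mv)'-\tfrac12v''-\partial_b\varkappa\cdot q\big]_{x=A,B}\Big).
\]
The map $\cN$ involves only $q,v,v',v''$, so it is smooth on a fixed ball. It is moderate, it vanishes at $0$, and its derivative has norm at most $C\e^{-N}\|(v,q)\|+\cO(\e^\infty)$.

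To invert $T$, let $y$ solve $\e y''=\tilde Qy$ on $[B-\delta,B]$, with $y'(B-\delta)=0$ and $y(B)=1$. Then $L(y^2)=0$ and $y'(B)\ge0$. For $v=y^2$, the boundary expression at $B$ equals $-\{M(B)-y'(B)\}^2\le-c/\e$. Also $y$ is exponentially small on $[B-\delta,B-\frac12\delta]$, where we cut it off. In this way the boundary values can be adjusted arbitrarily, with an error $\cO(\e^\infty)$ in the first component of $T$.

Together with \eqref{H3} and a Neumann series, this shows that $T$ has a right inverse of norm $\cO(\e^{-N})$. The right inverse of least norm, $G=T^*(TT^*)^{-1}$, has the same bound and is moderate.

The equation $(v,q)=G\{S+\cN(v,q)\}$ is now solved by contraction in a ball whose radius is a high power of $\e$. The solution is $\cO(\e^\infty)$, and it is moderate by implicit differentiation. For a moderate function that is $\cO(\e^\infty)$, every derivative is also $\cO(\e^\infty)$; this is seen by comparing derivatives with difference quotients of step $\e^j$, for large $j$. Higher derivatives in $x$ are controlled by the differential equation. Hence $v$ and $q$ are smooth, and flat at $\e=0$.

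The implicit function theorem gives a smooth solution $b(E,\e)$ of $b+q(E,b,\e)=0$. For this $b$, the map $\zeta=Z(x+v)$ satisfies $\zeta^*P=V-E$ on $I$ and matches the recessive solutions.

\emph{Step 3. Extension to the line.}
Let $w$ be the solution of \eqref{schr} recessive at $+\infty$, normalized so that $w=(\zeta')^{-1/2}Y(\zeta)$ on $I$. Continue $\zeta$ by
\[
\int_{\zeta(B)}^{\zeta(x)}Y^{-2}=\int_B^xw^{-2}.
\]
Both $|w|$ and $|Y|$ are positive and decreasing, so both integrals diverge at $+\infty$. Thus $\zeta$ maps $[B,\infty)$ onto $[\zeta(B),\infty)$, and the identity $w=(\zeta')^{-1/2}Y(\zeta)$ persists. It follows that $\zeta^*P=\e w''/w=V-E$ there. The same construction applies at $A$. An affine change of $\zeta$ brings $P$ to the form \eqref{poly}.
\end{proof}

The equation $d^2W/dX^2=(X^m+\sum_{j\le m-2}a_jX^j)W$ has nonzero solutions recessive at $+\infty$ and at $-\infty$, respectively, which are entire in $X$ and the $a_j$ \cite[Chap.~2]{SibB}. Their Wronskian $\mathcal D_m(a_0,\dots,a_{m-2})$ is an entire function depending only on $m$. Putting $\zeta=u^{-2/(m+2)}X$ in \eqref{poly} gives the following result.

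\begin{corollary}
For $E$ in a fixed neighborhood of $E_0$ and all large $u$, $E$ is an eigenvalue of \eqref{schr} if and only if
\[
\mathcal D_m(a_0,\dots,a_{m-2})=0,\qquad a_j=u^{2(m-j)/(m+2)}\,c_j(E,u^{-2}).
\]
\end{corollary}

For $m=2$ this is the Bohr--Sommerfeld rule $-u\,c_0\in\{1,3,5,\dots\}$. The case $m=4$ includes a smooth double well, symmetric or not, near any energy from the higher nondegenerate minimum up to and including a nondegenerate barrier top. In each such energy range the equation is exactly a quartic oscillator in a suitable variable, and its eigenvalues, with their exponentially small splittings, are given by the single function $\mathcal D_4$.

\end{document}
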